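\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\des}{\operatorname{des}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title{The $k$-deletions of a permutation:\\ reconstruction and the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a permutation of length $n\ge3k+1$ is determined by the set of its patterns of length $n-k$, with the single exception of the pair $2413$, $3142$. The bound is best possible for every $k$. We also show that on intervals of fixed rank $k$ in the pattern poset, the largest absolute value of the M\"obius function has order $n^{\lfloor k/2\rfloor}$. In both cases sharpness is witnessed by the composition poset. Finally, we obtain a linear reconstruction bound for all ordered relational structures of bounded arity.
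\end{abstract}

If $\si$ and $\pi$ are permutations then $\si$ is a {\it pattern\/} of $\pi$, written $\si\le\pi$, when some subsequence of $\pi$ is in the same relative order as $\si$. Such a subsequence is a {\it copy\/} of $\si$. We write $|\pi|$ for the length of $\pi$ and allow the empty permutation. A {\it $k$-deletion\/} of $\pi$, where $k\ge1$, is a pattern of length $|\pi|-k$. Thus the $k$-deletions form one rank of the ideal generated by $\pi$ in the pattern poset.

A permutation is {\it layered\/} if it is an increasing sequence of decreasing blocks, such as $1\,432\,65$. Recording the block lengths identifies the layered permutations with the poset $\bbP^*$ of compositions. Sagan and Vatter~\cite{sv} found the M\"obius function of $\bbP^*$, following Bj\"orner's work on subword order~\cite{bjo}. They regarded $\bbP^*$ as a tractable part of the pattern poset, whose M\"obius function Wilf had asked about~\cite{wil}. We consider two questions about the whole pattern poset. When do the $k$-deletions of $\pi$ determine $\pi$? And how large can $\mu(\si,\pi)$ be when $\si$ is a $k$-deletion? For both, the worst behavior already occurs in $\bbP^*$.

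The first question is the analogue for permutations of Kelly's $k$-vertex reconstruction conjecture for graphs~\cite{kel}, in Harary's stronger form where multiplicities are not given~\cite{har}. Smith~\cite{smi} settled the case $k=1$, and Raykova~\cite{ray} gave another proof. A refinement of that case was used by Pantone and Vatter~\cite{pv} in classifying growth rates of permutation classes. When each $k$-deletion is supplied with its number of copies, Raykova showed that long permutations can be reconstructed, and Ma, Zhong and Zhang~\cite{mzz} greatly improved her bound. Without multiplicities, Vatter~\cite{vat:rc} solved the problem for $\bbP^*$, answering a question of Raykova. For arbitrary permutations and general $k$ it has, to our knowledge, remained open whether any length is sufficient. Our main result gives the exact threshold.

Section~\ref{wcp} recalls what is known for words and compositions and states our theorems. Section~\ref{dwp} introduces the main tool, which lets us argue about permutations much as one does in subword order. The reconstruction theorem is then proved in two stages, in Sections~\ref{rdw} and~\ref{rp}. Section~\ref{bmu} treats the M\"obius function. Words, compositions and permutations are all relational structures carrying a linear order, and in Section~\ref{ors} we show that this alone, with a bound on the arity, forces a linear reconstruction bound. The last section contains some remarks and questions.

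\section{Words, compositions, and permutations}
\label{wcp}

The $k$-deletions of a word of length $n$ are its subwords of length $n-k$. Those of a composition are defined through the corresponding layered permutation. The first part of the next result is due to Sch\"utzenberger and Simon~\cite[Theorem 6.2.16]{lot} and the second to Vatter~\cite{vat:rc}.

\begin{theorem}
\label{old}
A word of length $n\ge2k+1$ is determined by its set of $k$-deletions. So is a composition of $n\ge3k+1$.\qed
\end{theorem}

Vatter showed that $3k+1$ cannot be lowered, using the compositions $(12)^k$ and $(21)^k$ of $3k$. Indeed, take any composition of $2k$ with parts at most $2$ and embed it greedily in either one. A part $i$ uses up at most $i$ of the $2k$ available parts, so the embedding succeeds. Hence the two compositions have the same $k$-deletions.

Our main theorem says that passing from $\bbP^*$ to all permutations introduces just one exception.

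\begin{theorem}
\label{main}
Let $n\ge3k+1$. If two different permutations of length $n$ have the same set of $k$-deletions, then $k=1$ and the permutations are $2413$ and $3142$.
\end{theorem}

Equivalently, a permutation of length $n\ne4$ is determined among those of its length by its patterns of length $\lfloor 2n/3\rfloor+1$. The proof does not use the theorems of Smith and Vatter, and it recovers both.

For the M\"obius function we need one case of the formula of Sagan and Vatter~\cite{sv}, which expresses $\mu(u,w)$ as a signed count of normal embeddings. Let $w=2^m$ consist of $m$ twos, and let $u$ have $m-j\ge1$ parts, each at most $2$. The normal embeddings are then the words of length $m$ obtained by inserting zeros into $u$ so that the first letter is nonzero. Each has sign $(-1)^e$, where $e$ is the number of ones in $u$. So
\begin{equation}
\label{svex}
|\mu(u,2^m)|=\binom{m-1}{j},
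\end{equation}
and this interval has rank $2j+e$. No interval in the pattern poset does better by more than a factor depending on the rank.

\begin{theorem}
\label{mobius}
Fix $k\ge1$. The maximum of $|\mu(\si,\pi)|$ over all $\pi$ of length at most $n$ and all $k$-deletions $\si$ of $\pi$ is $\Theta(n^{\lfloor k/2\rfloor})$.
\end{theorem}

\section{Descent words and peeling}
\label{dwp}

For permutations $\al$ and $\be$, possibly of different lengths, let $\de(\al,\be)$ be the least length of a permutation which is a pattern of exactly one of them. Set $\de(\al,\al)=\infty$. This quantity is unchanged when both permutations are reversed, complemented or inverted. We write $\al_{\le i}$ and $\al_{\ge i}$ for the patterns formed by the entries in the indicated positions, and $\Sigma(\al)$ for the set of patterns of $\al$ of length $3$. Table~\ref{four} shows that $\Sigma$ distinguishes all permutations of length $4$ except $2413$ and $3142$.

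\begin{table}
\centering\footnotesize
\begin{tabular}{ll|ll|ll}
1234:&123&2314:&123, 213, 231&3412:&231, 312\\
1243:&123, 132&2341:&123, 231&3421:&231, 321\\
1324:&123, 132, 213&2413:&132, 213, 231, 312&4123:&123, 312\\
1342:&123, 132, 231&2431:&132, 231, 321&4132:&132, 312, 321\\
1423:&123, 132, 312&3124:&123, 213, 312&4213:&213, 312, 321\\
1432:&132, 321&3142:&132, 213, 231, 312&4231:&231, 312, 321\\
2134:&123, 213&3214:&213, 321&4312:&312, 321\\
2143:&132, 213&3241:&213, 231, 321&4321:&321
\end{tabular}
\caption{The sets $\Sigma(\al)$ for $|\al|=4$}
\label{four}
\end{table}

The {\it descent word\/} $\des\al$ has $i$th letter $U$ if $\al(i)<\al(i+1)$ and $D$ otherwise. For example, $\des 245163=UUDUD$. A {\it run\/} is a maximal string of equal letters. A run of $l$ letters spans $l+1$ consecutive entries of $\al$, the first and last of which are its {\it endpoints}. The endpoints of all the runs form a pattern whose descent word is alternating, with one letter for each run.

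If $i<j$ and $\al(i)<\al(j)$, then there is a $U$ between positions $i$ and $j$, and similarly for $D$. This gives the following familiar fact.

\begin{lemma}[Subword Lemma]
If $\si\le\al$ then $\des\si$ is a subword of $\des\al$.\qed
\end{lemma}

Suppose the letter $s$ occurs in $\des\al$. To {\it peel $s$ from the left\/} is to delete the two entries which give the first $s$, along with all earlier entries. So peeling $D$ from $245163$ leaves the pattern $21$, while peeling $U$ leaves $3142$. Peeling from the right is defined symmetrically. Note that it affects only the last three runs of the descent word. These operations imitate the left and right quotients used in the study of subwords~\cite[Chapter 6]{lot}.

\begin{lemma}[Peeling Lemma]
If $\al'$ and $\be'$ are obtained by peeling the same letter from the same side of $\al$ and $\be$, then $\de(\al,\be)\le\de(\al',\be')+2$.
\end{lemma}
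\begin{proof}
Say we peel $s$ from the left, and $\si\le\al'$ while $\si\not\le\be'$. Adjoin to a copy of $\si$ in $\al'$ the two entries of $\al$ giving the first $s$. In any copy of the resulting pattern in $\be$, there is an $s$ between the first two entries. The other entries would then form a copy of $\si$ in $\be'$.
\end{proof}

Call $\al$ and $\be$ {\it close\/} if $\{\al,\be\}\ne\{2413,3142\}$ and
$$
3\de(\al,\be)>|\al|+|\be|+3.
$$
Closeness is preserved by the three symmetries. If two permutations of length $n\ge3k+1$ have the same $k$-deletions, then they have the same patterns of all smaller lengths, so $3\de\ge3(n-k+1)\ge2n+4$. Thus Theorem~\ref{main} follows from the next statement.

\begin{theorem}
\label{close}
Close permutations of the same length are equal.
\end{theorem}

\section{Recovering the descent word}
\label{rdw}

Peeling need not preserve equality of lengths, so in this section $|\al|$ and $|\be|$ may differ. Throughout, $x=\des\al$ and $y=\des\be$, and these words have $\rho_x$ and $\rho_y$ runs.

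\begin{lemma}[First Letter Lemma]
If $x$ begins with $U$ and $y$ begins with $D$, then $\al$ and $\be$ are not close.
\end{lemma}
\begin{proof}
Let $m=\min(|\al|,|\be|)$. We first prove, by induction on $m$, that
\begin{equation}
\label{first}
3\de(\al,\be)\le2m+4.
\end{equation}
If $\rho_x\le\rho_y$, then $\be$ has a pattern whose descent word is the alternating word $DUD\ldots$ of length $\rho_x$. This is not a subword of $x$. So the Subword Lemma and symmetry give
$$
\de(\al,\be)\le\min(\rho_x,\rho_y)+1\le m.
$$
This proves~\eqref{first} when $m\le4$. It also proves it, with strict inequality, when $m\ge5$ and one of the words has at most three runs.

In the remaining case, select one of the two permutations which has length $m$. From the right of both, peel the letter opposite to the last letter of the selected one. The first letters survive, and the selected permutation loses at least three entries. So~\eqref{first} follows from the Peeling Lemma and induction. If equality holds, then the selected permutation loses exactly three entries, it remains a shortest one, and equality holds for the new pair.

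Now suppose $\al$ and $\be$ are close. By~\eqref{first} they have the same length $n$ and $3\de(\al,\be)=2n+4$. So $n\equiv1\pmod 3$, and $n\ge7$ by Table~\ref{four}. Select $\be$ and peel repeatedly. For $j=n,n-3,\ldots,4$ we obtain an initial segment $\al^j$ of $\al$, of length at least $j$, with
$$
3\de(\al^j,\be_{\le j})=2j+4.
$$
Taking $j=4$ gives $\Sigma(\al_{\le4})\subseteq\Sigma(\be_{\le4})$. Selecting $\al$ instead gives the opposite inclusion. Hence $\al_{\le4}=2413$ and $\be_{\le4}=3142$.

Replace $\al$ and $\be$ by $\al^7$ and $\be_{\le7}$, so that $\de(\al,\be)=6$. Peeling $U$, respectively $D$, from the left gives the two equalities in
$$
\Sigma(\al_{\ge3})=\Sigma(\be_{\ge4})\subseteq\Sigma(\be_{\ge3})=\Sigma(\al_{\ge4})\subseteq\Sigma(\al_{\ge3}).
$$
So all four sets are the same, say $\Sigma$. There is a copy of $2413$ in $\be$, and its second entry is in position at least $3$. Thus $312\in\Sigma$. Likewise a copy of $3142$ in $\al$ shows that $132\in\Sigma$. Also $\Sigma$ contains $123$ or $321$, because $\be_{\ge3}$ has length $5$. By Table~\ref{four}, $\be_{\ge4}$ is $1423$ or $4132$. Therefore $\Sigma$ contains neither $213$ nor $231$, and contains only one monotone pattern.

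Since $\al(3)<\al(4)$ and $231\notin\Sigma$, every later entry of $\al$ exceeds $\al(3)$. As $\al_{\ge4}$ is not decreasing, $123\in\Sigma$. Similarly, $\be(3)>\be(4)$ and $213\notin\Sigma$ imply $321\in\Sigma$. This is a contradiction.
\end{proof}

We can now see that closeness is suited to induction.

\begin{lemma}[Inheritance Lemma]
Let $\al\ne\be$ be close. Then both have length at least $2$, and $x$ and $y$ have the same first letter and the same last letter. Either both permutations are monotone or neither is. In the latter case, peeling from the left the letter opposite to the first letter gives a close pair. The same holds on the right.
\end{lemma}
\begin{proof}
If the smaller length $m$ is at most $1$, then the lengths differ and $3\de\le3m+3\le|\al|+|\be|+3$, which is impossible. So $m\ge2$ and hence $\de\ge3$, which gives the assertion about monotonicity. The first and last letters agree by the previous lemma and symmetry. The indicated peeling removes at least three entries from each permutation, so the defining inequality persists by the Peeling Lemma. The new pair is not $\{2413,3142\}$, since those descent words differ in both their first and last letters.
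\end{proof}

From now on, peeling a close pair always means the operation in this lemma. It discards one letter beyond the one being peeled, and we must check that no difference is hidden there.

\begin{lemma}[Junction Lemma]
If $x$ begins with $U^pDU$ and $y$ begins with $U^qDD$, where $p,q\ge1$, then $\al$ and $\be$ are not close.
\end{lemma}
\begin{proof}
Take a close pair of this form with $|\al|+|\be|$ least. The last letters agree, so $\rho_x\equiv\rho_y\pmod2$. Put $h=\min(\rho_x,\rho_y+1)$. We claim that $\de(\al,\be)\le h$.

Suppose $\rho_x\le\rho_y$. In $\be$, take the first two entries of the second run, followed by the right endpoints of runs $2,\ldots,\rho_x-1$. These $\rho_x$ entries have descent word $DDUDU\ldots$ of length $\rho_x-1$. In an embedding of this word in $x$, the second letter lies in run $4$ or later, so the last lies in run $\rho_x+1$ or later. Thus the pattern does not occur in $\al$. If instead $\rho_x\ge\rho_y+2$, then $\al$ has a pattern whose descent word is the alternating word $DUD\ldots$ of length $\rho_y$, and this does not occur in $\be$. The claim follows.

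Both permutations have length at least $h+1$. So closeness gives $3h>2h+5$, that is, $\rho_x\ge6$ and $\rho_y\ge5$. Peeling from the right now preserves the two given prefixes and produces a shorter close pair, a contradiction.
\end{proof}

\begin{proposition}
\label{runs}
If $\al\ne\be$ are close, then $y$ is obtained from $x$ by changing the length of at most one run to another positive length. In particular, if also $|\al|=|\be|$ then $x=y$.
\end{proposition}
\begin{proof}
We induct on $|\al|+|\be|$. The monotone case is clear, so by symmetry we may assume that $x$ and $y$ begin with $U^pD$ and $U^qD$. Peel from the left to get a close pair $\al',\be'$. If either is empty then both are, and we are done. Otherwise the Junction Lemma gives
$$
x=U^pD\,c\,\des\al'\qquad\mbox{and}\qquad y=U^qD\,c\,\des\be'
$$
with the same letter $c$. Either $\al'=\be'$ or induction applies to them. So $x$ and $y$ have the same number of runs and, apart from the first run, they differ in at most one. By symmetry the same is true apart from the last run. It remains to exclude the case
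$$
x=U^pz\,e^r,\qquad y=U^qz\,e^s,\qquad p\ne q,\quad r\ne s,
$$
where the displayed powers are the first and last runs.

By symmetry, assume that $h=\min(r,s)\le\min(p,q)$. Peel from the left until the permutations are monotone, say $t$ times. The first step removes $p+q+4\ge2h+5$ entries in all, and leaves lengths which differ by $|r-s|$. At each later step the two first runs lie in $z$ and coincide, so each permutation loses the same number of entries, at least three. We finish with two monotone permutations of different lengths. The shorter has length $g\le h+1\le2h$. Hence $\de(\al,\be)\le2t+g+1$, while
$$
|\al|+|\be|+3\ge(2h+5)+6(t-1)+(2g+1)+3\ge6t+3g+3.
$$
This contradicts closeness.
\end{proof}

\section{Recovering the permutation}
\label{rp}

We now prove Theorem~\ref{close}. Suppose that $\al\ne\be$ are close and of the same length $n$, with $n$ least. Since $\de\le n$, the definition and Table~\ref{four} give $n\ge5$. By Proposition~\ref{runs} the two permutations have the same descent word, so they are not monotone. Let the first run end at position $a$ and the last run begin at position $b$. Then $2\le a\le b\le n-1$. Let $C$ be the set of positions strictly between $a$ and $b$.

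Call a pair of positions $i<j$ {\it disputed\/} if the entries there are in opposite orders in $\al$ and $\be$. There is at least one such pair. Peeling from either side gives close permutations of the same length, and these are equal by minimality of $n$. So
\begin{equation}
\label{disp}
\mbox{every disputed pair $i<j$ has $i\le a+1$ and $j\ge b-1$.}
\end{equation}
All of this applies equally to $\al^{-1}$ and $\be^{-1}$, for which we write $a'$, $b'$ and $C'$.

Say that the pair $\al,\be$ is {\it narrow\/} if $C$ is empty, or if $|C|\le2$ and some disputed pair has a member in $C$.

\begin{proposition}
\label{narrow}
One of the pairs $\al,\be$ and $\al^{-1},\be^{-1}$ is narrow.
\end{proposition}
\begin{proof}
Suppose $\al,\be$ is not narrow. Then there is a position $m$ such that $i<m<j$ for every disputed pair. Indeed, by~\eqref{disp} we can take $m=a+2$ if $|C|\ge3$, and $m=a+1$ otherwise.

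Since $m$ is in no disputed pair, $\al(m)$ and $\be(m)$ are the same value $w$. The two permutations have the same pattern to the left of $m$ and the same pattern to its right. As they are not equal, the sets of values to the left of $m$ must differ. So there are values $v$ and $v'$ such that $\al$ contains the subsequence $v,w,v'$ and $\be$ contains $v',w,v$. Any two of these three values form a disputed pair for the inverses. If $o$ is the middle one in size, then~\eqref{disp} gives $b'-1\le o\le a'+1$. Hence $C'$ is empty or equal to $\{o\}$.
\end{proof}

For a narrow pair we construct two distinguishing patterns which are nearly disjoint. The same device gives the bound for binary words in Theorem~\ref{old}.

\begin{proposition}
\label{half}
If $\al,\be$ is narrow, then $2\de(\al,\be)\le n+4$.
\end{proposition}
\begin{proof}
Choose a disputed pair $i<j$, with a member in $C$ if $C\ne\emptyset$. We may assume that $\al(i)<\al(j)$ and $\be(i)>\be(j)$. No pair within a run is disputed, so~\eqref{disp} shows that $i\in[1,a]\cup C$ and $j\in C\cup[b,n]$, and that $i<a<j$ if $a=b$.

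Let $S$ be a set of positions containing $K=[a,b]\cup\{i,j\}$. Suppose that an increasing map $f$ carries the entries of one permutation at $S$ to a copy in the other. We determine what $f$ does near $[a,b]$.
\begin{enumerate}
\item If $a=b$ and $s\in S$ is less than $a$, then the entries at $s$ and $a$ are in the order opposite to that of the last run. So $f(s)<a$. Similarly $f(s)>a$ for $s>a$.
\item If $b=a+1$, then the letter between $a$ and $b$ occurs nowhere else in the descent word. So $f(a)\le a$ and $f(b)\ge b$.
\item If $C\ne\emptyset$, then the entries at $a$ and $a+1$ are in the order opposite to that of the first run, so $f(a+1)\ge a+1$. Similarly $f(b-1)\le b-1$. Thus $f$ fixes each position in $C$, and again $f(a)\le a$ and $f(b)\ge b$.
\end{enumerate}

Suppose $i\le a$. In every case $f(i)\le a$, and $f(i)\le i$ provided $[i,a]\subseteq S$. Clearly $f(i)\ge i$ provided $[1,i]\subseteq S$. Both permutations are monotone on $[1,a]$, in the same direction. So including one of these two intervals in $S$ forces the entry at $f(i)$ in the target permutation to be at least its entry at $i$. Call that interval $I^+$. The other, $I^-$, forces the opposite weak inequality. If $i\in C$ then $f(i)=i$, and we set $I^+=I^-=\emptyset$. Define $J^+$ and $J^-$ for $j$ in the same way, using $[b,j]$ and $[j,n]$. Put
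$$
S_1=K\cup I^+\cup J^-\qquad\mbox{and}\qquad S_2=K\cup I^-\cup J^+.
$$
A copy in $\be$ of the pattern of $\al$ at $S_1$ would have
$$
\be(f(i))\ge\be(i)>\be(j)\ge\be(f(j)),
$$
contrary to $\al(i)<\al(j)$. In the same way, the pattern of $\be$ at $S_2$ does not occur in $\al$. Since $S_1\cap S_2=K$,
$$
2\de(\al,\be)\le|S_1\cup S_2|+|K|.
$$
If $C=\emptyset$ then $|K|\le4$. Otherwise $i$ or $j$ is in $C$, so $|K|\le5$ and $S_1\cup S_2$ omits $1$ or $n$.
\end{proof}

Inversion preserves $\de$, so the two propositions give $\de(\al,\be)\le\lfloor n/2\rfloor+2$. For $n\ge5$ this implies $3\de(\al,\be)\le2n+3$, contradicting closeness. Theorems~\ref{close} and~\ref{main} are proved.\qed

\section{A bound for $\mu$}
\label{bmu}

Fix $k$, let $|\pi|=n$, and let $\si$ be a $k$-deletion of $\pi$. Write $\cD$ for the family of $k$-sets of entries of $\pi$ whose removal leaves a copy of $\si$. The descent word severely restricts where an entry can be removed if no entry near it is removed as well.

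\begin{lemma}[Isolation Lemma]
There is a collection of at most $8k^3$ intervals of positions, on each of which $\pi$ is monotone, with the following property. If $Z\in\cD$ and the position of an entry of $Z$ differs by more than $k+1$ from those of the others, then that position lies in one of the intervals.
\end{lemma}
\begin{proof}
Let $x=\des\pi$ and $y=\des\si$. If $Z\in\cD$ has positions $z_1<\cdots<z_k$, call the numbers $t_a=z_a-a$ its {\it cuts}. If $u\in[1,n-k-1]$ is not a cut and $s=\#\{a\ |\ t_a<u\}$, then
\begin{equation}
\label{shift}
y(u)=x(u+s).
\end{equation}

Fix $a$, and let $Z^-,Z^+\in\cD$ have the least and greatest values of $t_a$. Remove the cuts of $Z^-$ and $Z^+$ from the integers between these two values. What remains consists of fewer than $2k$ intervals. If $Q$ is one of them, then~\eqref{shift} gives integers $0\le c<a\le b\le k$ with
$$
x(u+c)=y(u)=x(u+b)\qquad\mbox{for all $u\in Q$.}
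$$
It follows that $y$, and each function $u\mapsto x(u+s)$ with $c\le s\le b$, has period $b-c\le k$ on $Q$.

Now let $z_a$ be isolated in $Z$ as in the statement. Then no other cut of $Z$ is within distance $k$ of $t=t_a$. At most $2k(2k+1)$ values of $t$ are within distance $k$ of a cut of $Z^-$ or $Z^+$, and for each of these we put $\{t+a\}$ in our collection. For any other value, $[t-k,t+k]$ lies in some $Q$. By~\eqref{shift}, $y(u)=x(u+a-1)$ for the $k$ values of $u$ just below $t$, and $y(u)=x(u+a)$ for the $k$ values just above. By periodicity both equations hold throughout $Q$. So $x$ is constant on $Q+a$. Thus $\pi$ is monotone on the interval $Q+a$, which contains $z_a$, and we put this interval in the collection. Summing over $a$ gives at most $2k^2(2k+2)\le8k^3$ intervals.
\end{proof}

\noindent{\it Proof (of Theorem~\ref{mobius}).}
The lower bound follows from~\eqref{svex} with $m=\lfloor n/2\rfloor$, $j=\lfloor k/2\rfloor$ and $e=k-2j$.

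For the upper bound, a {\it block\/} of $\pi$ is a maximal monotone sequence of entries which are consecutive in both position and value. The blocks partition $\pi$, and the pattern formed by a set of entries depends only on how many it takes from each block. Call $Z\in\cD$ {\it reduced\/} if it meets each block in an initial segment. This is the analogue of Bj\"orner's normality condition~\cite{bjo}.

Every maximal chain of $[\si,\pi]$ arises by removing the entries of some $Z\in\cD$ in some order. The chain is unchanged if at each step we instead remove the first remaining entry of the same block. So if there are $R$ reduced sets, then there are at most $k!R$ maximal chains. Hall's theorem~\cite[\S3.8]{sta} expresses $\mu(\si,\pi)$ as a signed count of the chains from $\si$ to $\pi$, so
$$
|\mu(\si,\pi)|\le2^{k-1}k!\,R.
$$

Form a graph on the entries of $\pi$ by joining two entries if their positions, or their values, differ by at most $k+1$. Degrees are at most $4k+4$, so there are $O(n)$ connected sets of at most $k$ vertices. Suppose that a reduced set $Z$ induces a subgraph with an isolated vertex. Apply the Isolation Lemma to $\pi$ and to $\pi^{-1}$. The position of this vertex lies in one of at most $8k^3$ intervals on which $\pi$ is monotone, and its value lies in one of at most $8k^3$ intervals on which $\pi^{-1}$ is monotone. The entries meeting two such conditions are monotone and consecutive in both position and value, so they lie in a single block. Since $Z$ is reduced, the isolated vertex is the first entry of that block. It therefore belongs to a set of at most $64k^6$ entries which does not depend on $Z$.

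The subgraph induced by $Z$ has at most $\lfloor k/2\rfloor$ other components, with $O(n)$ choices for each. Hence $R=O(n^{\lfloor k/2\rfloor})$, with a constant depending only on $k$.\qed

\section{Ordered relational structures}
\label{ors}

An {\it ordered structure of arity at most $r$\/} is a finite linearly ordered set together with an indexed family of relations, each having at most $r$ arguments. Its $k$-deletions are the isomorphism types of the substructures obtained by removing $k$ elements. Words have arity $1$. Compositions, permutations, set partitions and ordered graphs have arity $2$. The next result extends the linear bounds in Theorems~\ref{old} and~\ref{main}, though with larger constants.

\begin{theorem}
\label{general}
For every $r$ there is a constant $c_r$ such that an ordered structure of arity at most $r$ on $n\ge c_rk$ elements is determined by its set of $k$-deletions.
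\end{theorem}

The order is essential here. Unordered tournaments need not be reconstructible even for $k=1$~\cite{sto}, and for equivalence relations, that is, integer partitions, the threshold is quadratic in $k$~\cite{vat:rp}.

An {\it $r$-coloring\/} of $[n]$ is a function $A$ on the $r$-subsets of $[n]$. For $S\subseteq[n]$, a {\it copy\/} of $A|_S$ in a coloring $B$ is an increasing map $f:S\to[n]$, or its image, such that $B(f(Y))=A(Y)$ for all $r$-subsets $Y$ of $S$. Say that $S$ {\it separates\/} $A$ and $B$ if $A|_S$ has no copy in $B$ or $B|_S$ has no copy in $A$. Given an ordered structure, we can color each $r$-subset by the type of the substructure it induces. So it suffices to prove the following.

\begin{proposition}
Let $c_0=1$ and $c_r=r+(r+1)\bigl(75r^2+4(2r+1)c_{r-1}\bigr)$. If $n\ge c_rk$, then any two different $r$-colorings of $[n]$ are separated by a set which omits at least $k$ elements.
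\end{proposition}

We induct on $r$. For $r=0$ the empty set separates. Let $r\ge1$, and suppose that $A\ne B$ are not separated by any set omitting at least $k$ elements. Fix an $r$-set $X$ with $A(X)\ne B(X)$, and an interval $G$ disjoint from $X$ with $|G|\ge(n-r)/(r+1)$. We will repeatedly use the following observation. If $S$ contains the complement of an interval $W$, then any increasing map $S\to[n]$ takes $S\cap W$ into $W$.

\begin{lemma}[Compression Lemma]
Let $I\subseteq G$ be an interval and let $\emptyset\ne T\subseteq I$. Then each of $A|_T$ and $B|_T$ has a copy, in $A$ or in $B$, inside a subinterval of $I$ with fewer than $|T|+k$ elements.
\end{lemma}
\begin{proof}
Let $W$ be a shortest subinterval of $I$ containing a copy $T'$ in either coloring, say in $A$. Suppose $|W|\ge|T|+k$ and put $S=T'\cup([n]-W)$. Then $A|_S$ has a copy $f$ in $B$. We have $f(T')\subseteq W$, so $f(T')$ contains both ends of $W$ by minimality. Thus $f$ fixes every element outside $W$, which contradicts $A(X)\ne B(X)$.
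\end{proof}

A set is {\it uniform\/} in a coloring if all its $r$-subsets have the same color. A {\it flaw\/} is a non-uniform set of size $r+1$. One can pass between any two $r$-subsets of a set by exchanging one element at a time, so every non-uniform set contains a flaw. A {\it $t$-string\/} is a sequence of $t$ flaws in the same coloring, each entirely to the left of the next.

\begin{lemma}[Uniformity Lemma]
Some subinterval of $G$ with at least $(|G|-75r^2k)/4$ elements is uniform in both $A$ and $B$.
\end{lemma}
\begin{proof}
We first show that $G$ contains no $t$-string with $t=12rk$. If it did, then by the Compression Lemma one would lie in an interval $W\subseteq G$ with $|W|<(r+1)t+k$. In each flaw pick two $r$-subsets of different colors. Choosing one from each pair gives $2^t$ sets of size $rt$ whose colorings are pairwise nonisomorphic. By the Compression Lemma again, each has a copy in $A$ or $B$ which lies in $W$ and spans fewer than $rt+k$ positions. Such a copy is specified by the choice of coloring, its first element, and the positions it skips. So
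$$
2^{12rk}\le2(t+k)\binom{rt+k}{k}\le26rk\,(13er^2)^k<(1000r^3)^k,
$$
which is false.

Now let $I\subseteq G$ be an interval, and let $t$ be the greatest length of a string in $I$, in either coloring. If $t=0$ then $I$ is uniform in both. Otherwise the Compression Lemma gives a subinterval $W$, with $|W|<(r+1)t+k\le25r^2k$, containing a $t$-string in one of the colorings. By maximality of $t$, the parts of $I$ to the left and right of $W$ are uniform in that coloring. The longer part has at least $(|I|-25r^2k)/2$ elements. If $I$ was already uniform in one coloring, then the string belongs to the other. So starting from $G$ and doing this at most twice proves the lemma.
\end{proof}

Extend the interval just found to a maximal interval $J\subseteq[n]$ which is uniform in both colorings. By the choice of $c_r$,
$$
|J|\ge(2r+1)c_{r-1}k\ge c_{r-1}(k+2r).
$$

Suppose $J$ has a left neighbor $u$. Then $J\cup\{u\}$ contains a flaw $F$ in one of the colorings, and necessarily $u\in F$. The set $F\cup([n]-J)$ omits at least $k$ elements, so it has a copy in the other coloring. This takes $F$ into $J\cup\{u\}$, so that interval contains a flaw in each coloring. Moreover, any copy of a set containing such a flaw and $[n]-J$ must fix $u$, because $J$ has no flaws. It therefore fixes everything to the left of $J$. The same holds on the right. We obtain sets $K_A,K_B\subseteq J$, each of size at most $2r$, such that if $S\supseteq K_A\cup([n]-J)$ then every copy of $A|_S$ in $B$ fixes $[n]-J$ pointwise, and likewise with $A$ and $B$ interchanged.

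If $X\subseteq J$ then $X\cup([n]-J)$ separates $A$ and $B$, since they take different constant values on $J$. This set omits at least $k$ elements, so we must have $Z=X-J\ne\emptyset$. Put $r'=r-|Z|$ and define $r'$-colorings of $J$ by
$$
A'(Y)=A(Y\cup Z)\qquad\mbox{and}\qquad B'(Y)=B(Y\cup Z).
$$
These differ at $X\cap J$. Since $c_{r'}\le c_{r-1}$, induction gives a set $T\subseteq J$ which omits at least $k+2r$ elements of $J$ and separates them. Say $A'|_T$ has no copy in $B'$. The set $S=T\cup K_A\cup([n]-J)$ omits at least $k$ elements, so $A|_S$ has a copy in $B$. That copy fixes $Z$ and takes $T$ into $J$, so it gives a copy of $A'|_T$ in $B'$. This contradiction proves the proposition and Theorem~\ref{general}.\qed

\section{Comments and open problems}

\subsection{Ordered graphs}

The constants in Theorem~\ref{general} were not optimized. Compositions show that for arity $2$ the threshold is at least $3k+1$. Our proof that this is also enough for permutations uses both of their linear orders, in Proposition~\ref{narrow}.

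\begin{question}
Is every ordered graph on at least $3k+O(1)$ vertices determined by its set of $k$-deletions? How does the best value of $c_r$ grow with $r$?
\end{question}

\subsection{The constant in the M\"obius bound}

Theorem~\ref{mobius} concerns a fixed rank, and it does not give a formula for $\mu$. It also leaves the leading constant undetermined, and here compositions are not extremal. For $m\ge2$, let $\pi_m$ list the even values in $[2m]$ in increasing order and then the odd ones. It has $2m$ different $1$-deletions, all containing $\pi_{m-1}$. So $\mu(\pi_{m-1},\pi_m)=2m-1$, whereas~\eqref{svex} gives only $m-1$ in rank $2$.

\begin{question}
Does the maximum in Theorem~\ref{mobius}, divided by $n^{\lfloor k/2\rfloor}$, tend to a limit for every $k$? If so, what is it?
\end{question}

\end{document}
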